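# Unique solvability of the Dirac waveguide integral equation by two Neumann series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal, Hoskins, Quinn and Rachh introduced a boundary integral equation for the planar Dirac equation whose mass changes sign across an unbounded curve. Their main theorem says that this equation is uniquely solvable for all but finitely many energies, and for all but finitely many scalings of the mass and energy. We give a short proof of both statements, for one and for two interfaces. It uses no differential equation, jump relation or regularity theory. After a rotation of the spinor frame, both statements follow from one kernel estimate, two Neumann series and the analytic Fredholm theorem. The rotation also repairs a gap in the large-mass argument of the arXiv version of the original paper.

## 1. The theorem and earlier work

Let $\gamma\in C^2(\mathbb R;\mathbb R^2)$ be injective, with tangent $\gamma'=(\cos\theta,\sin\theta)$ and normal $n=(-\sin\theta,\cos\theta)$. Assume that, for some $\eta>0$,

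$$|\theta'(t)|\le Ce^{-\eta|t|},\qquad |\gamma(t)-\gamma(-t)|\to\infty\quad(t\to\infty).\tag{1}$$

Then there is $c\in(0,1]$ such that

$$|\gamma(t)-\gamma(s)|\ge c|t-s|\tag{2}$$

(see the Appendix). Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and write $n\cdot\sigma=n_1\sigma_1+n_2\sigma_2$. For real $m,E$ with $0<|E|<|m|$, put $\omega=\sqrt{m^2-E^2}$ and

$$S\mu(t)=\frac1{2\pi}\int K_0\big(\omega|\gamma(t)-\gamma(s)|\big)\mu(s)\,ds,\qquad Q\rho(t)=\frac{m^2}{E}\int e^{iE|t-s|}\rho(s)\,ds.$$

Here $K_j$ is the modified Bessel function. Define

$$V=\frac1{\sqrt2}\begin{pmatrix}1&e^{-i\theta}\\ e^{i\theta}&-1\end{pmatrix},\qquad L=1-2mV^*(in\cdot\sigma)\sigma_3SV,\qquad P=\begin{cases}\operatorname{diag}(1,\,1+Q),&m>0,\\ \operatorname{diag}(1+Q,\,1),&m<0.\end{cases}$$

The integral equation of [1] is

$$LP\rho=f.\tag{3}$$

For $\beta\in\mathbb R$, let $L^2_\beta$ be the space of $\mathbb C^2$-valued functions with norm $\|e^{\beta|t|}\rho\|_{L^2}$. In [1], $f$ is a unitary matrix times the jump across $\gamma$ of the field of a compactly supported source. Hence $f(t)=O(e^{-c\omega|t|})$, and $f\in L^2_\alpha$ for every $\alpha<c\omega$.

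**Theorem.** *Let $0<|E_0|<|m_0|$ and $\omega_0=\sqrt{m_0^2-E_0^2}$, and let $0<\alpha<\min(\eta,c\omega_0)$. Then $LP$ is bounded and boundedly invertible on $L^2_\alpha$*

*(a) for $m=m_0$ and all but finitely many $E\in[-|E_0|,|E_0|]$;*

*(b) for $(m,E)=\lambda(m_0,E_0)$ and all but finitely many $\lambda\in[1,\infty)$.*

*The same holds for the two-interface system of Section 5, with the constant $c$ defined there.*

Part (a), with $|E_0|=|m|-\epsilon$, contains Theorem 1 of [1]. Part (b) contains Theorem 2. The last sentence contains Theorems 5 and 6. All numbering and comments concerning [1] refer to its arXiv version; I have not compared the journal text.

### Earlier work

The only previous proof I know is that of [1], which builds on the scalar Klein–Gordon case [2]. It inverts the operator of the straight line by Fourier transform, treats the curve as a compact perturbation, and applies analytic perturbation theory. I keep this outline. The comparison of curved and straight single layer operators goes back to Exner and Ichinose [3].

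The remaining task is to find parameters at which the operator is invertible. For (a), the proof in [1] has four further steps:

1. a regularity bootstrap for the density (Lemma 10);
2. reconstruction of a solution of the Dirac equation (Theorem 4);
3. a uniqueness theorem for a Klein–Gordon transmission problem (Lemma 11);
4. injectivity of the layer potential (Lemma 12).

For (b), it uses a Hilbert–Schmidt bound (Lemma 9) that rests on several estimates from [2].

Drouot [4] recently continued the resolvent meromorphically for Dirac domain walls that are exactly straight outside a compact set. His theorem concerns the differential operator rather than (3).

### What is new

- For (a), all four steps are replaced by the observation that the operator tends to the identity as $E\to i\infty$. Large imaginary energy appears in [1, Lemma 13] as one step of the two-interface argument. It turns out to suffice on its own.
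- For (b), we rotate the spinor by half the tangent angle. This rotation is standard for curved domain walls [5, 6]. The point here is that it preserves the range of $P$ and makes the *square* of the perturbation small. Some such step is needed, because the norm decay asserted in [1, Lemma 9] fails for every curve other than a line (Section 6).
- The result is slightly stronger. The curve need only be $C^2$, the range of $\alpha$ is explicit, and no neighbourhood of $E=0$ is removed.

No result of [1] or [2] is used.

## 2. Preparation

### Standard facts

**(Y) Young's inequality.** A kernel bounded by $h(t-s)$ defines an operator on $L^2_\beta$ of norm at most $\int e^{|\beta x|}h(x)\,dx$.

**(PW) Paley–Wiener.** Let $a$ be bounded and holomorphic on the strip $|\operatorname{Im}\xi|\le\alpha$. Then the Fourier multiplier $a(D)$ has norm at most $\sqrt2\sup|a|$ on $L^2_\alpha$. Our convention is $\hat\rho(\xi)=\int e^{-i\xi t}\rho(t)\,dt$.

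**(K) Bessel functions.** For $\operatorname{Re}z>0$ one has $K_j(z)=\int_0^\infty e^{-z\cosh u}\cosh(ju)\,du$. Hence $K_0'=-K_1$ and $|K_j(z)|\le K_j(\operatorname{Re}z)$. On $(0,\infty)$ we have $K_0\le K_1$, the functions $e^xK_j(x)$ decrease, and $K_1(x)=O(1/x)$. The Fourier transform of $K_0(\omega|x|)$ is $\pi/\sqrt{\xi^2+\omega^2}$.

**(F) Analytic Fredholm theorem** [7, Theorems VI.14 and XIII.13]. Let $N(z)$ be a family of compact operators on a Hilbert space. Suppose it is holomorphic on a connected open set $Z\subset\mathbb C$, except possibly for a simple pole with finite-rank residue. If $1+N(z)$ is invertible at one point, then the points where it is not invertible do not accumulate in $Z$.

The kernels and symbols below are pointwise holomorphic in the parameters. Locally uniform bounds therefore make the corresponding operators holomorphic.

### The rotation

Put $W=e^{-i\theta\sigma_3/2}$ and $H=(\sigma_1+\sigma_3)/\sqrt2$, and abbreviate

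$$d=|t-s|,\qquad \ell=|\gamma(t)-\gamma(s)|,\qquad \phi=\tfrac12\big(\theta(t)-\theta(s)\big).$$

We have $V=WHW^{-1}$ and $n\cdot\sigma=W\sigma_2W^{-1}$. Also $H=H^*=H^{-1}$, and conjugation by $H$ exchanges $\sigma_1$ and $\sigma_3$. Therefore

$$-V^*(in\cdot\sigma)\sigma_3V=\sigma_3,\qquad V(t)^*V(s)=W(t)\,e^{i\phi\sigma_1}\,W(s)^{-1}.$$

It follows that

$$L=1+2m\sigma_3V^*SV=W\widetilde LW^{-1},\qquad\text{where }\widetilde L-1\text{ has kernel }\ \frac m\pi K_0(\omega\ell)\,\sigma_3e^{i\phi\sigma_1}.\tag{4}$$

Let $L_0$ be the operator of the straight line, so that $L_0-1$ has kernel $\frac m\pi K_0(\omega d)\sigma_3$.

By (4), conjugating $L$ and $P$ by $\sigma_2$ replaces $m$ by $-m$ and the curve by its mirror image. **We may thus assume $m_0>0$.**

### Spaces and parameters

Choose $0<\delta<\alpha$ with $b:=\alpha+2\delta<\min(\eta,c\omega_0)$, and set

$$X=L^2_\alpha,\qquad Y=L^2_{-\delta}.$$

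For complex $m,E$, let $\omega$ and $\kappa$ be the square roots of $m^2-E^2$ and $-E^2-2im^2$ with nonnegative real part. Put $\nu=\operatorname{Re}\omega$. We work on the open set

$$U=\{(m,E)\in\mathbb C^2:\ \operatorname{Re}m>0,\ \ \operatorname{Im}E>-\delta,\ \ c\nu>b,\ \ \operatorname{Re}\kappa>b\}.$$

If $m=m_0$ and $E^2\in(-\infty,E_0^2]$, then $\omega\ge\omega_0$ and

$$2(\operatorname{Re}\kappa)^2=|\kappa^2|+\operatorname{Re}(\kappa^2)\ge 2m_0^2-E^2\ge2\omega_0^2 .$$

So $U$ contains $\{m_0\}\times\Sigma$, where

$$\Sigma=[-|E_0|,|E_0|]\ \cup\ i[0,\infty).$$

By homogeneity, $U$ also contains *the ray* $\{\lambda(m_0,E_0):\lambda\ge1\}$.

On $U$, the operators $L_0$ and $\widetilde L$ are bounded and holomorphic on both $X$ and $Y$, by (Y), (K) and (2). The kernel $e^{-\delta|t|}e^{iE|t-s|}e^{-\alpha|s|}$ is square integrable for $\operatorname{Im}E>-\delta$. Hence $P:X\to Y$ is holomorphic on $U$, apart from a simple pole at $E=0$ with rank-one residue. On the ray the modulus of this kernel does not depend on $\lambda$, so

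$$\|1+Q\|_{X\to Y}\le C\lambda.\tag{5}$$

We use the letters $X,Y$ also for the spaces of scalar components.

## 3. Three lemmas

**Lemma 1 (the straight line).** *There is a holomorphic family $A$ of invertible diagonal operators on $X$, defined on $U$, such that*

$$L_0P=PL_0=A\qquad\text{whenever }\operatorname{Im}E\ge0,\ E\ne0.$$

*On the ray, $A$ and $A^{-1}$ are uniformly bounded.*

*Proof.* For $|\operatorname{Im}\xi|<b$, the four numbers $\omega\pm i\xi$ and $\kappa\pm i\xi$ have positive real part. So $r=(\omega+i\xi)^{1/2}(\omega-i\xi)^{1/2}$ is holomorphic with $\operatorname{Re}r>0$, and $\xi^2+\kappa^2\neq0$. The matrix

$$a(\xi)=\operatorname{diag}\left(\frac{r+m}{r},\ \frac{\xi^2+\kappa^2}{r(r+m)}\right)$$

is therefore holomorphic and invertible in this strip, and it tends to $1$ at infinity. Thus $a^{\pm1}$ are bounded on $|\operatorname{Im}\xi|\le\alpha$, locally uniformly on $U$. The bounds are uniform on the ray, where $a$ depends only on $\xi/\lambda$. Put $A=a(D)$ and apply (PW).

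If $\operatorname{Im}E>0$, then $L_0-1$ and $P-1$ are convolutions with integrable kernels. The symbols of $L_0$ and $P$ are

$$\operatorname{diag}\left(\frac{r+m}r,\ \frac{r-m}r\right)\qquad\text{and}\qquad\operatorname{diag}\left(1,\ \frac{\xi^2+\kappa^2}{\xi^2-E^2}\right).$$

Their product is $a$, because $\xi^2-E^2=r^2-m^2$. The identity extends to real $E\neq0$, since $L_0P$, $PL_0$ and $A$ are continuous in $E$ as maps $X\to Y$. ∎

**Lemma 2 (the rotation preserves the range of $P$).** *Let $(m,E)\in U$ be real, with $E\ne0$. There is a bounded invertible operator $J$ on $X$ with $W^{-1}P=PJ$. Consequently*

$$LP=W(\widetilde LP)J.$$

*Proof.* Let $e_\pm(t)=\mathbf 1_{\{\pm t>0\}}e^{iE|t|}\binom01$. We claim that $P$ maps $X$ bijectively onto the space of outgoing functions

$$\mathcal O=X+\mathbb Ce_++\mathbb Ce_-.$$

By Lemma 1, $P$ is injective and $PX\supset PL_0X=X$.

Let $\rho=(\rho_1,\rho_2)\in X$ and $t>0$. Since $e^{iE|t-s|}=e^{iE(t-s)}$ unless $s>t$,

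$$e^{\alpha t}\left|\int e^{iE|t-s|}\rho_2(s)\,ds-e^{iEt}\hat\rho_2(E)\right|\le2\int_t^\infty e^{-\alpha(s-t)}\,e^{\alpha s}|\rho_2(s)|\,ds.$$

The right side is in $L^2(0,\infty)$ by (Y). The same argument applies for $t<0$, so

$$P\rho-\frac{m^2}{E}\big(\hat\rho_2(E)\,e_++\hat\rho_2(-E)\,e_-\big)\in X.$$

Since $E\ne0$, the two numbers $\hat\rho_2(\pm E)$ can be prescribed freely. This proves the claim.

The matrices $W(t)^{\pm1}$ are diagonal and unitary. By (1), they differ from a constant by $O(e^{-\eta|t|})$ on each half-line. Since $\eta>\alpha$, both preserve $\mathcal O$. So $J=P^{-1}W^{-1}P$ is a bijection of $X$. Its graph is closed, because $P:X\to Y$ is bounded and injective. Hence $J$ and $J^{-1}$ are bounded. ∎

**Lemma 3 (the kernel estimate).** *The operator $\Delta=\widetilde L-L_0$ is Hilbert–Schmidt from $Y$ to $X$ and is holomorphic on $U$. On the ray, its entries satisfy*

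$$\|\Delta_{jk}\|_{Y\to X}\le C\lambda^{-p},\qquad\text{where } p=2\text{ if }j=k\ \text{ and }\ p=1\text{ if }j\ne k.$$

*Proof.* By (4), the kernel of $\Delta$ is

$$\frac m\pi\,\sigma_3\Big[\big(K_0(\omega\ell)\cos\phi-K_0(\omega d)\big)+i\sigma_1K_0(\omega\ell)\sin\phi\Big].$$

Let $I$ be the interval between $s$ and $t$, and let $\Theta=\int_I|\theta'|$. Then $|\phi|\le\Theta$. Projecting the chord onto $\gamma'(s)$ gives

$$d\ \ge\ \ell\ \ge\int_I\cos\big(\theta(u)-\theta(s)\big)\,du\ \ge\ d\,(1-\Theta^2).$$

By (K) and (2),

$$|K_0(\omega\ell)|\le K_1(c\nu d),\qquad |K_0(\omega\ell)-K_0(\omega d)|\le|\omega|\,d\,\Theta^2K_1(c\nu d).$$

Since $|\sin\phi|\le\Theta$ and $1-\cos\phi\le\Theta^2$, we obtain

$$|\Delta_{jk}(t,s)|\le|m|\,\Theta^p\,(1+|\omega|d)\,K_1(c\nu d).$$

Let $\chi=\operatorname{dist}(0,I)$. Then $\Theta\le Cd\,e^{-\eta\chi}$ by (1), and $|t|,|s|\le\chi+d$. Because $b=\alpha+2\delta<\eta$, it follows that

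$$e^{\alpha|t|}\,|\Delta_{jk}(t,s)|\,e^{\delta|s|}\le Ce^{-\delta|t|}\,h_p(t-s),\tag{6}$$

where $C$ is independent of $(m,E)$ and

$$h_p(x)=|m|\,|x|^p\,(1+|\omega x|)\,e^{b|x|}K_1(c\nu|x|).$$

The function $h_p$ is bounded, and it decays exponentially since $c\nu>b$. So the right side of (6) is in $L^2(\mathbb R^2)$, locally uniformly on $U$. This proves the first assertion.

On the ray, (Y) and the substitution $u=\lambda x$ give

$$\|\Delta_{jk}\|_{Y\to X}\le C\|h_p\|_{L^1}\le C\lambda^{-p}\int|u|^p(1+\omega_0|u|)\,e^{b|u|}K_1(c\omega_0|u|)\,du.$$

The last integral is finite. ∎

## 4. Proof of the theorem

Put $N=A^{-1}\Delta P$. This is a compact operator on $X$. It is holomorphic on $U$, apart from at most a simple pole at $E=0$ with finite-rank residue. For $\operatorname{Im}E\ge0$ and $E\neq0$, Lemma 1 gives

$$\widetilde LP=A(1+N).$$

At real parameters, Lemma 2 then shows that $LP$ is bounded on $X$, and that it is invertible exactly when $1+N$ is.

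**(a)** Take $m=m_0$ and $E=iy$, and let $y\to+\infty$. Then $\omega\ge y$, and (Y) gives

$$\|\widetilde L-1\|_{X\to X}\le\frac m\pi\int e^{\alpha|x|}K_0(cy|x|)\,dx\to0,\qquad \|P-1\|_{X\to X}\le\frac{2m^2}{y(y-\alpha)}\to0.$$

So $\widetilde LP$, and with it $1+N$, is invertible for large $y$. Apply (F) on the component of $\{E:(m_0,E)\in U\}$ that contains the connected set $\Sigma$. The compact interval $[-|E_0|,|E_0|]$ then contains only finitely many exceptional points.

**(b)** On the ray, Lemma 1, Lemma 3 and (5) bound the norms of the four entries of $N$ by a constant times the entries of

$$\begin{pmatrix}\lambda^{-2}&\lambda^{-1}\\ \lambda^{-1}&\lambda^{-2}\end{pmatrix}\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}=\begin{pmatrix}\lambda^{-2}&1\\ \lambda^{-1}&\lambda^{-1}\end{pmatrix}.$$

Every entry of the square of this matrix is at most $2/\lambda$. Hence

$$\|N\|\le C,\qquad\|N^2\|\le C/\lambda.\tag{7}$$

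For all $\lambda$ beyond some $\Lambda$, the operator $1+N$ therefore has the inverse $(1-N)(1-N^2)^{-1}$. Apply (F) on the component of $\{\lambda\in\mathbb C:\lambda(m_0,E_0)\in U\}$ that contains $[1,\infty)$. The remaining interval $[1,\Lambda]$ then contains only finitely many exceptional points. ∎

## 5. Two interfaces

Let $\gamma_1,\gamma_2$ be disjoint curves as in Section 1. Assume that $|\gamma_1(\pm t)-\gamma_2(\pm t)|\to\infty$ for all four choices of signs. Choose $c>0$ so that both curves satisfy (2) and, in addition,

$$|\gamma_1(t)-\gamma_2(s)|\ge c\,(1+|t|+|s|)\tag{8}$$

(see the Appendix). Let $L_j,P_j,V_j,n_j$ be the objects of Section 1 for the curve $\gamma_j$ and the mass $(-1)^jm$. The two-interface operator of [1] is

$$\begin{pmatrix}L_1&B_2\\B_1&L_2\end{pmatrix}\begin{pmatrix}P_1&0\\0&P_2\end{pmatrix}\qquad\text{on }X\oplus X.$$

With $k=3-j$, the operator $B_j$ has kernel

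$$(-1)^{j-1}V_k(t)^*\,(in_k(t)\cdot\sigma)\,G\big(\gamma_k(t)-\gamma_j(s)\big)\,V_j(s),$$

where $G(x)=\frac1{2\pi}(-i\sigma\cdot\nabla-m\sigma_3+E)K_0(\omega|x|)$.

*Proof of the theorem for this operator.* Conjugate by $\sigma_2$ on the interface with negative mass. Then apply (4) and Lemma 2 on each interface. Up to invertible factors, the operator becomes

$$(\widetilde L+B)P=A+(\Delta+B)P.$$

Here $\widetilde L,P,A,\Delta$ are direct sums of the one-interface operators. The kernel of $B$ consists of the two kernels $G(\gamma_k(t)-\gamma_j(s))$, multiplied by unitary matrices independent of the parameters.

We have $|\omega|\le|m|+|E|$, and $K_0(x)\le K_1(x)\le Ce^{-x}$ for $x\ge b$. By (8), the kernel of $B$ is therefore bounded on $U$ by

$$C(|m|+|E|)\,e^{-c\nu(1+|t|+|s|)}.$$

Since $c\nu>b>\alpha>\delta$, the operator $B:Y\oplus Y\to X\oplus X$ is Hilbert–Schmidt and holomorphic, with norm at most $C(|m|+|E|)e^{-c\nu}$.

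This norm is exponentially small both for $E=iy$, $y\to\infty$, and on the ray as $\lambda\to\infty$. In the first limit we still have $(\widetilde L+B)P\to1$. In the second, (7) still holds for $N=A^{-1}(\Delta+B)P$, because $\|P\|_{X\to Y}\le C\lambda$. The two applications of (F) in Section 4 finish the proof. ∎

## 6. The unrotated perturbation is not small

This section is not needed for the theorem. Lemma 9 of [1] asserts that the Hilbert–Schmidt norm of $A^{-1}(L-L_0)P$ tends to zero on the ray, and Theorems 2 and 6 of [1] are deduced from this. The proof of that lemma treats the factor $2imV^*(n\cdot\sigma)\sigma_3$ as bounded uniformly in $\lambda$, although $m=\lambda m_0$. Its compactness assertion is unaffected, but the decay fails even in operator norm.

**Proposition.** *If $\theta'\not\equiv0$, then on the ray*

$$\liminf_{\lambda\to\infty}\|A^{-1}(L-L_0)P\|_{X\to X}>0.$$

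*Proof.* Choose a compact interval $I$ of positive length on which $\theta'\neq0$. Choose $\psi\in C_c(\mathbb R)$ with integral $1$ and support strictly to the left of $I$. Let $\rho=(0,e^{iEt}\psi)$, whose norm does not depend on $\lambda$.

Then $P\rho=(0,\lambda q)$, where $q$ is uniformly bounded. To the right of the support of $\psi$ we have $q(s)=(m_0^2/E_0)e^{iEs}$. With $s=t+x/\lambda$, the first component of $(L-L_0)P\rho$ at $t\in I$ equals

$$\frac{m_0}{2\pi}\int K_0(\omega_0\lambda\ell)\ \lambda\big(e^{-i\theta(s)}-e^{-i\theta(t)}\big)\,q(s)\,dx.$$

The integrand is dominated by $C|x|K_0(c\omega_0|x|)$, and $\lambda\ell\to|x|$. After factoring out $e^{iEt}$, we find that the modulus converges to

$$\frac{m_0^3\,|\theta'(t)|}{2\pi|E_0|}\left|\int xK_0(\omega_0|x|)e^{iE_0x}\,dx\right|=\frac{|\theta'(t)|}2.$$

The integral was evaluated by differentiating the Fourier transform in (K). Fatou's lemma now gives $\liminf\|(L-L_0)P\rho\|_X>0$. Since $A$ is uniformly bounded on the ray, the proposition follows. ∎

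## Appendix: the bounds (2) and (8)

By (1), each end of each curve has the form $\gamma(\pm t)=tv+O(1)$ for $t\ge0$, with $v$ a unit vector. The divergence hypotheses say that different ends have different vectors. For unit vectors $v\neq w$ and $t,s\ge0$, projection onto $v-w$ gives

$$|tv-sw|\ge\tfrac12|v-w|\,(t+s).$$

This proves (2) for $|t-s|\ge R$ and (8) for $|t|+|s|\ge R$, with $R$ large. The rest of (8) follows from compactness and disjointness. For $|t-s|\le R$, the ratio

$$\frac{\ell}{d}=\left|\int_0^1\gamma'\big(s+u(t-s)\big)\,du\right|$$

is continuous and positive, and it tends to $1$ as $|t|\to\infty$. It is therefore bounded below by a positive constant.
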